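# A short elementary proof of the Ma–Wang–Yang theorem on boundary actions of Bass–Serre trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Wang and Yang proved that, under a minimality condition, a graph of groups containing a C\*-simple subgraph with amenable vertex groups has a C\*-simple fundamental group and a simple, purely infinite boundary crossed product. We prove their theorem in full from textbook facts, without the Furstenberg boundary or amenable actions. The main step compresses the relation $(1-a)(1-b)=0$ to one orbit of the C\*-simple subgroup. The proof needs only that one edge group is amenable and lies in some C\*-simple subgroup.

## 1. Introduction

### Notation

All groups and graphs are countable. Edges are oriented, with origin $o(e)$, terminus $t(e)$ and reverse $\bar e$.

Deleting an edge $e$ from a tree $T$ leaves two *half-trees*, $T_e\ni t(e)$ and $T_{\bar e}\ni o(e)$. The sets $T_e\cup\partial T_e$ generate a compact metrizable topology on the set $T\cup\partial T$ of vertices and ends [MS, §4]. Put
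$$Z=\overline{\partial T},\qquad Z_e=Z\cap(T_e\cup\partial T_e).$$
Thus $Z_e$ is clopen in $Z$, with complement $Z_{\bar e}$. An action on $Z$ is:

- a *strong boundary action* if every proper closed set can be translated into every nonempty open set;
- a *boundary action* if it is minimal and the orbit closure of every probability measure contains a point mass;
- *topologically free* if no nontrivial element fixes a nonempty open set pointwise.

Let $\mathbb G$ be a graph of groups on a connected graph $\Gamma$, with embeddings $\alpha_e:G_e\to G_{o(e)}$. Choose transversals $\Sigma_e\ni1$ for $G_{o(e)}/\alpha_e(G_e)$, and put $i(e)=|\Sigma_e|$. We use the following notions from [BMPST, MWY].

- A finite or infinite *path word* is a sequence $g_1e_1g_2e_2\cdots$ such that $t(e_j)=o(e_{j+1})$, $g_j\in\Sigma_{e_j}$, and $g_{j+1}\ne1$ whenever $e_{j+1}=\bar e_j$. The infinite ones are called *infinite normalized words* in [MWY].
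- A path word $w$ of positive length is *repeatable* if $ww$ is a path word.
- An infinite path word $\xi$ *flows to* $e$ if some path word of length at least two begins with the edge $e$ and ends with an edge occurring in $\xi$.
- $\mathbb G$ is *non-singular* if its Bass–Serre tree has no leaves.

### The theorem

The main theorem of [MWY] is the following (Theorem 3.26 in the arXiv version).

**Theorem 1 (Ma–Wang–Yang).** *Let $\mathbb G$ be a non-singular graph of groups with Bass–Serre tree $T$. Suppose that*

1. *$T$ is not a line;*
2. *there is a repeatable word $w$, starting at a vertex $v$;*
3. *every infinite path word flows to every edge.*

*Then the action of $G=\pi_1(\mathbb G,v)$ on $Z$ is a strong boundary action and a boundary action.*

*Suppose further that $w$ lies in a non-singular subgraph of groups $\mathbb G'$ whose tree is not a line, whose vertex groups are amenable, and whose fundamental group is C\*-simple. Then the action is topologically free, $G$ is C\*-simple, and $C(Z)\rtimes_rG$ is unital, separable, simple and purely infinite.*

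### Previous work

The only proof of Theorem 1 that I know in the literature is the original one. It describes the boundary action by normalizing infinite words. It then obtains strong boundary actions, for both $\mathbb G$ and $\mathbb G'$, from results of de la Harpe–Préaux [HP], Le Boudec–Matte Bon [LM] and Bryder–Ivanov–Omland [BIO].

Topological freeness for $\mathbb G'$ comes from three further results: the Kalantar–Kennedy theorem on the Furstenberg boundary [KK], amenability of actions on compactified trees [BO, §5.2], and the Archbold–Spielberg theorem [AS]. It is transferred to $\mathbb G$ by normal forms and the strong faithfulness criterion of [BIO]. The proof ends with [KK] again and the Laca–Spielberg theorem [LS].

Other known results can replace parts of this chain:

- A C\*-simple group acts topologically freely on any boundary with amenable stabilizers [BKKO].
- A C\*-simple group has no amenable confined subgroup [K]. This could be quoted in place of the second half of §3 below, but its proof rests on [KK].
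- Powers' method [P] applies to topologically free boundary actions of trees [HP, BIO].

### What is new

We deduce Theorem 1 from the following statement, whose proof uses none of the results just listed.

**Theorem 2.** *Let $G$ act on a tree $T$ that has a vertex of degree at least $3$. Assume:*

> **(C)** *For all edges $e,f$ there is $g\in G$ with $gT_e\subseteq T_f$.*

*Then the following hold.*

**(a)** *The action on $Z$ is a strong boundary action and a boundary action.*

**(b)** *If the stabilizer $K$ of some edge is amenable and lies in a C\*-simple subgroup $H\le G$, then the action on $Z$ is topologically free.*

**(c)** *If the action on $Z$ is topologically free, then $G$ is C\*-simple, and $C(Z)\rtimes_rG$ is unital, separable, simple and purely infinite.*

The new part is (b). Haagerup and Olesen [HO, §4] used the relation $(1-a)(1-b)=0$, for permutations with disjoint supports, to show that C\*-simplicity of Thompson's group $T$ implies non-amenability of $F$. We observe that this relation also obstructs C\*-simplicity of every subgroup containing an amenable stabilizer, *even if $a$ and $b$ do not belong to that subgroup*. So we never study an action of $H$ on a boundary, and there is no freeness to transfer from $H$ to $G$. Nor does $H$ have to come from a subgraph. As a result, Theorems A and C of [MWY], proved separately there, become two cases of Corollary 3 below.

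Parts (a) and (c) are known, and we prove them so that no work is left in a citation. The ideas are those of Glasner [G] for (a), and of Powers [P], Laca–Spielberg [LS] and Anantharaman-Delaroche [AD] for (c). Here both conclusions of (c) come from one inequality.

Besides the compactness of $Z$ and basic Bass–Serre theory [S], we use only textbook facts:

- Følner sets and the GNS construction;
- the faithful conditional expectation of a reduced crossed product [BO, §4.1];
- a unital C\*-algebra $A\neq\mathbb C$ is simple and purely infinite if and only if for each $x\ne0$ there are $r,s\in A$ with $rxs=1$ [R, §4.1].

## 2. Proof of Theorem 2(a)

If three distinct edges $e_1,e_2,e_3$ leave one vertex, then $T_{\bar e_3}\supseteq T_{e_1}\sqcup T_{e_2}$. By (C), every half-tree therefore contains two disjoint half-trees, and hence any finite number of them. In particular, $T$ has no leaves and every half-tree has infinitely many ends. Using (C) again, we get:

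> **(D)** For any edges $e_1,\dots,e_n,f$, there are $t_1,\dots,t_n\in G$ such that the sets $t_jZ_{e_j}$ are pairwise disjoint subsets of $Z_f$.

A nonempty open subset of $Z$ contains an end, and so contains $Z_f$ for every edge $f$ far enough along a ray to that end. Thus:

> **(O)** Every nonempty open subset of $Z$ contains some $Z_f$.

By (O), a proper closed set lies in some $Z_e$. By (C) and (O), it can be translated into any nonempty open set. So the action is a strong boundary action. Taking the closed set to be a point gives minimality.

Let $\mu$ be a probability measure and $U$ a neighbourhood of a point $z$. Choose $Z_f\subseteq U$ and $n$ disjoint translates $t_jZ_{\bar f}$. One of them has measure at most $1/n$, and then $(t_j^{-1}\mu)(U)\ge1-1/n$. Since $U$ and $n$ are arbitrary, $\delta_z\in\overline{G\mu}$. ∎

## 3. Proof of Theorem 2(b)

Suppose that $a\ne1$ fixes a nonempty open set pointwise. By (O), it fixes some $Z_f$ pointwise.

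**The relation.** The element $a$ fixes the centre $c$ of the tripod spanned by three distinct ends of $T_f$. Hence it fixes pointwise every ray in $T_f$ starting at $c$. Let $e$ be an edge leaving $c$ and pointing away from $f$. As $T$ has no leaves, these rays cover $e$ and $T_e$, so $a$ fixes both pointwise.

By (C), choose $g$ with $gT_{\bar e}\subseteq T_e$. Then $b=g^{-1}ag\ne1$ fixes $T_{\bar e}$ pointwise. So every edge is fixed by $a$ or by $b$. In the permutation representation $\pi$ of $G$ on $\ell^2(E(T))$, this gives
$$\pi\big((1-a)(1-b)\big)=0. \tag{1}$$
Indeed, if $b$ fixes an edge $d$, then $\pi(1-b)\delta_d=0$. Otherwise $b$ moves both $d$ and $bd$, so $a$ fixes both, and $\pi(1-a)(\delta_d-\delta_{bd})=0$.

**The compression.** Now let $d$ be an edge with stabilizer $K$. Let $P$ be the projection onto $\ell^2(Hd)$, and let $\sigma$ be the representation of $H$ on that subspace. Since $K\le H$, every $k\in G\setminus H$ satisfies $kHd\cap Hd=\emptyset$, so $P\pi(k)P=0$.

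Compressing (1) by $P$ therefore gives $\sigma(z)=0$, where $z\in\mathbb C[H]$ is obtained from
$$1-a-b+ab$$
by deleting the terms outside $H$. Since $a,b\ne1$, the coefficient of the identity in $z$ is positive. In particular $z\ne0$.

On the other hand, let $(F_n)$ be a Følner sequence in $K$, and put $\xi_n=|F_n|^{-1/2}1_{F_n}\in\ell^2(H)$. For every $h\in H$,
$$\langle\lambda_H(h)\xi_n,\xi_n\rangle=\frac{|hF_n\cap F_n|}{|F_n|}\longrightarrow1_K(h)=\langle\sigma(h)\delta_d,\delta_d\rangle .$$
So $1_K$ extends to a state on $C^*_r(H)$, whose GNS representation extends $\sigma$. The kernel of this unital representation contains $z\ne0$. This contradicts the simplicity of $C^*_r(H)$. ∎

## 4. Proof of Theorem 2(c)

The algebra $A=C(Z)\rtimes_rG$ is unital and separable, since $Z$ is compact metrizable and $G$ is countable. Represent it faithfully and unitally on a Hilbert space. Its canonical unitaries $u_g$ generate a copy of $C^*_r(G)$. Let $\mathbb E:A\to C(Z)$ be the faithful conditional expectation.

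**One inequality.** Let $0\neq x\in A$, scaled so that $\varphi=\mathbb E(x^*x)$ has norm $3$. Since $\mathbb E(x^*x-\varphi)=0$, there is a finite sum $y=\sum_{g\in F}\varphi_gu_g$, with $\varphi_g\in C(Z)$ and $1\notin F$, such that
$$\|x^*x-\varphi-y\|\le1.$$

The fixed sets of the elements of $F$ are closed and nowhere dense. So the nonempty open set $\{\varphi>2\}$ contains a point moved by every $g\in F$. Applying (O) to a small neighbourhood of this point gives $Z_e\subseteq\{\varphi>2\}$ with $gZ_e\cap Z_e=\emptyset$ for all $g\in F$.

Put $p=1_{Z_e}$ and $q=1-p=1_{Z_{\bar e}}$. Then $pyp=0$, so $\|p(x^*x-\varphi)p\|\le1$. Since $\varphi p\ge2p$, we obtain
$$p\,x^*x\,p\ \ge\ p. \tag{2}$$

**$A$ is simple and purely infinite.** By (D), choose $g,h\in G$ such that $gZ_e$ and $hZ_{\bar e}$ are disjoint subsets of $Z_e$. Then $s=u_gp+u_hq$ satisfies $s^*s=1$ and $ps=s$. By (2), $s^*x^*xs\ge1$. Hence $rxs=1$ for $r=(s^*x^*xs)^{-1}s^*x^*$. As $A\ne\mathbb C$, this proves the claim.

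**$C^*_r(G)$ is simple.** Suppose now that $x\in C^*_r(G)$. By (2), every unit vector $\eta$ satisfies
$$1\le\|p\eta\|+\|q\eta\|\le\|xp\eta\|+\|q\eta\|\le\|x\eta\|+(1+\|x\|)\|q\eta\|. \tag{3}$$

Take $n\ge4(1+\|x\|)^2$. By (D), choose $t_1,\dots,t_n$ such that the projections $u_{t_j}qu_{t_j}^*$ are pairwise orthogonal. For any unit vector $\xi$, one of the vectors $\eta=u_{t_j}^*\xi$ then has $\|q\eta\|\le n^{-1/2}$. By (3), this vector has $\|x\eta\|\ge1/2$. Therefore
$$\sum_{j=1}^nu_{t_j}\,x^*x\,u_{t_j}^*\ \ge\ \tfrac14 .$$
So the ideal of $C^*_r(G)$ generated by $x$ contains an invertible element. ∎

## 5. Proof of Theorem 1

We recall three facts from Bass–Serre theory [S, §I.5].

- The edges of $T$ over a given edge of $\Gamma$ form one $G$-orbit.
- Each vertex over $o(e)$ emits exactly $i(e)$ edges over $e$.
- The stabilizer of the base vertex is $G_v$, and $G_v\le\pi_1(\mathbb G',v)\le G$ for every subgraph of groups $\mathbb G'$ containing $v$.

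A half-tree has *type* $e$ if its defining edge lies over $e\in E(\Gamma)$. Write $e\to f$ if a half-tree of type $e$ contains one of type $f$. Half-trees of the same type are translates of each other. So $\to$ is reflexive and transitive, and (C) says that $e\to f$ for all $e,f$. Taking complements shows that $e\to f$ implies $\bar f\to\bar e$.

Call $(e,f)$ a *legal turn* if $t(e)=o(f)$ and either $f\ne\bar e$ or $i(f)\ge2$. In that case a lift of $e$ can be continued by a lift of $f$ without backtracking, so $e\to f$. The edge sequences of path words are exactly the paths all of whose turns are legal. If $(e,f)$ is legal, so is $(\bar f,\bar e)$.

Now assume the hypotheses of Theorem 1, and let $d_1,\dots,d_n$ be the edges of $w$. Since $ww$ is a path word, $d_j\to d_k$ for all $j,k$. For the same reason, both periodic paths
$$(d_1\cdots d_n)^\infty\qquad\text{and}\qquad(\bar d_n\cdots\bar d_1)^\infty$$
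are edge sequences of infinite path words. Given edges $e$ and $f$, the first word flows to $e$ and the second flows to $\bar f$. Thus $e\to d_j$ and $\bar f\to\bar d_k$ for some $j,k$, and
$$e\to d_j\to d_k\to f .$$
This proves (C).

The tree $T$ has an edge, has no leaves and is not a line, so it has a vertex of degree at least $3$. Theorem 2(a) now gives the first assertion.

For the second, let $K$ be the stabilizer of an edge at the base vertex, and put $H=\pi_1(\mathbb G',v)$. Then $K\le G_v\le H$, where $G_v$ is amenable and $H$ is C\*-simple. Apply Theorem 2(b) and (c). ∎

## 6. Reduced graphs of groups

A graph of groups is *reduced* if $i(e)\ge2$ for every edge $e$ that is not a loop. A loop $e$ is *ascending* if $i(e)=1$ or $i(\bar e)=1$.

**Corollary 3.** *Let $\mathbb G$ be reduced and not a single ascending loop, and suppose that its tree has a vertex of degree at least $3$. Suppose that, for some edge $e$, the group $\alpha_e(G_e)$ is amenable and lies in a C\*-simple subgroup $H\le\pi_1(\mathbb G,o(e))$. Then all the conclusions of Theorem 1 hold.*

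*Proof.* The group $\alpha_e(G_e)$ is an edge stabilizer, so by Theorem 2 we need only check (C). It suffices to show that $d\to\bar d$ for every edge $d$ of $\Gamma$. For then $d\to f$ whenever $t(d)=o(f)$, and $\Gamma$ is connected.

If $i(\bar d)\ge2$, the turn $(d,\bar d)$ is legal. Otherwise $d$ is an ascending loop, so some edge $f\ne d,\bar d$ starts at its vertex. If $f$ is a loop, legal turns give $d\to f\to\bar d$. If not, they give $d\to f\to\bar f\to\bar d$. ∎

This contains two of the headline results of [MWY], both about reduced graphs of groups.

**Theorem A of [MWY].** Here $e$ is either a non-loop with $i(e)\ge3$ and $i(\bar e)\ge2$, or a non-ascending loop. Its vertex groups are amenable, and the amalgam or HNN extension that it defines is C\*-simple. Take $H$ to be that amalgam or HNN extension.

**Theorem C of [MWY].** Here $G_e\cong\mathbb Z$, and $G_{o(e)}$ is acylindrically hyperbolic with no nontrivial finite normal subgroup. Take $H=G_{o(e)}$, which is C\*-simple by [DGO, Theorem 2.35]. Cyclic subgroups of $H$ have infinite index, so $i(e)=\infty$ and $e$ is not an ascending loop.

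Theorems B, D and E of [MWY] apply the main theorem to particular families of groups, and we do not revisit them.

**Remark 4.** The proof in the arXiv version of [MWY] asserts that hypothesis 3 passes from $\mathbb G$ to $\mathbb G'$. This can fail for infinite graphs. Take all groups trivial, let $\Gamma'$ be a ray with two loops at its initial vertex, and obtain $\Gamma$ by adding a loop at each remaining vertex. Every hypothesis of Theorem 1 holds. In $\Gamma'$, however, a path word that starts outward along the ray can never return. Our proof does not use this step.

**Remark 5.** Amenability cannot be dropped from Theorem 2(b). Let $\mathbb F_2\times\mathbb F_2$ act on the Cayley tree of its first factor. Then (C) holds and the edge stabilizers are C\*-simple, but the second factor acts trivially on $Z$.
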